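\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\eps{\varepsilon}
\newcommand\sgn{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large Jordan curves in space without inscribed rhombi, with applications to curves on surfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every smooth Jordan curve in $\bR^3$ contains the vertices of a rhombus. We show that smoothness cannot be dropped: the statement fails for an explicit union of two polynomial arcs, and also for a chord-arc curve. We prove a sufficient condition that extends the smooth theorem, and we determine the analytic surfaces of non-zero curvature on which all piecewise analytic Jordan curves inscribe rhombi.
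\end{abstract}

\section{Introduction}

This paper concerns polygons inscribed in closed curves that are not smooth. We ask whether every Jordan curve in $\bR^3$, that is, every continuous injective image of a circle, passes through the four vertices of a planar rhombus.

The question grew out of Hadwiger's problem of 1971 \cite{H} on parallelograms inscribed in space curves, which Guggenheimer \cite{G} solved in the smooth case. Makeev \cite{Ma} and, by another method, Vre\'cica and \v{Z}ivaljevi\'c \cite{VZ} obtained more: every smooth embedded closed curve in $\bR^3$ contains distinct points $a,b,c,d$ with
\begin{equation}\label{rh}
a+c=b+d\quad\text{and}\quad |a-b|=|b-c|.
\end{equation}
Two neighbouring statements are known to need no regularity. Nielsen \cite{N} showed that every planar Jordan curve inscribes a rhombus. Aslam, Chen, Frick, Saloff-Coste, Setiabrata and Thomas \cite{A} proved that every Jordan curve in $\bR^3$ inscribes a parallelogram, possibly with collinear vertices.

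As far as we know, it has remained open whether \eqref{rh} can be solved on every Jordan curve in $\bR^3$. The obstacle is the same as in the square peg problem of Toeplitz (see \cite{M1}): rhombi inscribed in smooth approximations may shrink to a point. The two problems are directly linked. A parallelogram inscribed in a sphere is a rectangle, so a positive answer would give a square on every spherical Jordan curve. Applied to lifts to the paraboloids $z=\delta(x^2+y^2)$ with $\delta\to0$, it would also give rectangles with side ratio arbitrarily close to $1$ on every planar Jordan curve. For the present state of the planar problem, see \cite{AI} and \cite{GL}.

Our aim is to answer the question in the negative and to locate the failure. One counterexample consists of two polynomial arcs and has a single cusp. Another is a bi-Lipschitz image of a circle. In both, all inscribed parallelograms are as elongated as we please. In the other direction, we extend the smooth theorem to several classes of non-smooth curves, including all piecewise $C^1$ curves without cusps. The proofs use only calculus and the Borsuk--Ulam theorem.

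Section 2 states the counterexamples and the existence criterion. In Section 3 we apply them to particular classes of curves and to curves on surfaces. Section 4 and the Appendix contain the proofs.

\section{Main results}

By a {\it parallelogram} $abcd$ we mean four distinct points with $a+c=b+d$. They may be collinear. Its {\it ratio} is the smaller of $|a-b|$ and $|b-c|$ divided by the larger. A {\it rhombus} is a parallelogram of ratio $1$; its vertices are never collinear. For a Jordan curve $\Gamma\subset\bR^3$, let $\rho(\Gamma)$ be the supremum of the ratios of all parallelograms with vertices on $\Gamma$, in any order along the curve. If $\rho(\Gamma)<1$, then $\Gamma$ inscribes no rhombus.

A curve is {\it piecewise $C^k$} or {\it piecewise analytic} if it consists of finitely many arcs that are regular and of that class up to their endpoints. A {\it cusp} is a point that two such arcs leave in the same direction.

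\begin{theorem}\label{t1}
Let $\Gamma_\eps$ be the Jordan curve formed by the two arcs
\[
\big(x,\;x^2,\;2x^3\big)\quad\text{and}\quad\big(x,\;x^2+\eps x^2(1-x),\;2x^3+5\eps x^3(1-x)\big),\qquad 0\leqslant x\leqslant1.
\]
There is an absolute constant $C$ such that $\rho(\Gamma_\eps)\leqslant C\eps$ for all small $\eps>0$. In particular, $\Gamma_\eps$ inscribes no rhombus when $\eps$ is small.
\end{theorem}

The curve $\Gamma_\eps$ has a cusp at $x=0$ and a corner at $x=1$. The cusp can be traded for a spiral. Recall that a Jordan curve is {\it chord-arc} if any two of its points are joined by a subarc whose length is at most a fixed multiple of their distance.

\begin{theorem}\label{t2}
For every $\kappa>0$, there is a chord-arc Jordan curve $\Gamma\subset\bR^3$, analytic except at two points, with $\rho(\Gamma)<\kappa$.
\end{theorem}

Every counterexample must contain small parallelograms of a particular kind. A {\it hairpin} on an arc is a parallelogram $abcd$ whose vertices lie on the arc in this order and satisfy $|a-b|>|b-c|$.

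\begin{theorem}\label{t3}
Suppose that each point of a Jordan curve $\Gamma\subset\bR^3$ lies in an open subarc without hairpins. Then $\Gamma$ inscribes a rhombus whose vertices are in cyclic order on $\Gamma$.
\end{theorem}

This is an analogue for rhombi of Matschke's criterion for squares \cite{M2}, in which the forbidden figures are special trapezoids. The proof adapts Pinkus's argument \cite{P} for the Hobby--Rice theorem. Splitting theorems of this kind were applied to inscribed parallelograms in \cite{A}.

\medskip
\noindent{\bf Remark 1.} The curve $\Gamma_\eps$ lies on the graph $z=5xy-3x^3$, so it projects bijectively onto a planar Jordan curve. In the proof of Theorem \ref{t1}, the long side of a parallelogram is bounded below through its $x$-coordinate alone. Hence the bound $C\eps$ persists after the compression $z\mapsto\delta z$, $0<\delta\leqslant1$. A fixed planar curve thus has arbitrarily small polynomial perturbations that inscribe no rhombus, in contrast with \cite{N}.

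\medskip
\noindent{\bf Remark 2.} Our examples are neither planar nor spherical, and they do not decide the square peg problem. They show that its spherical version cannot be obtained from a rhombus theorem for all space curves.

\section{Applications}

We begin with three local conditions that exclude hairpins. The first is Stromquist's local monotonicity \cite{S}, read in $\bR^3$.

\begin{proposition}\label{p1}
Suppose that each point $p$ of a Jordan curve $\Gamma\subset\bR^3$ lies in an open subarc $J$ with one of the following properties:

$(a)$ some linear function is injective on $J$;

$(b)$ the length of every subarc of $J$ is at most three times the distance between its ends;

$(c)$ $J$ consists of two $C^2$ arcs that form a cusp at $p$ and have linearly independent curvature vectors there.

\noindent Then $\Gamma$ inscribes a rhombus.
\end{proposition}

If a piecewise $C^1$ curve has one-sided unit tangents $T_-\neq-T_+$ at $p$, then $(a)$ holds for the scalar product with $T_-+T_+$. So Proposition \ref{p1} contains the smooth theorem of \cite{Ma}, \cite{VZ}. It also shows that a piecewise $C^2$ counterexample must have a cusp with linearly dependent curvature vectors. The curve $\Gamma_\eps$ has exactly one.

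We now ask which surfaces carry such curves.

\begin{theorem}\label{t4}
Let $S\subset\bR^3$ be a connected embedded real-analytic surface whose Gaussian curvature vanishes nowhere. The following conditions are equivalent:

$(a)$ every piecewise analytic Jordan curve on $S$ inscribes a rhombus;

$(b)$ the curvature of $S$ is positive, or $S$ is contained in a quadric.
\end{theorem}

Among negatively curved analytic surfaces, the rhombus theorem therefore singles out the open subsets of hyperbolic paraboloids and one-sheeted hyperboloids. A related characterization is due to Ghomi and Solomon \cite{GS}. They recognize quadrics among positively curved surfaces by the absence of skew loops, that is, closed curves without parallel tangents.

\section{Proofs}

Throughout, $C$ denotes positive absolute constants. The {\it abscissa} of a point of $\bR^3=\bR\times\bR^2$ is its first coordinate. We write the abscissas of the vertices $a,b,c,d$ of a parallelogram as
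\[x_0,\quad x_0+h,\quad x_0+h+k,\quad x_0+k.\]
For a function $f$, put
\[Df=f(x_0)-f(x_0+h)+f(x_0+h+k)-f(x_0+k).\]
If $f$ is $C^2$, then
\begin{equation}\label{D}
Df=hk\int_0^1\!\!\int_0^1f''(x_0+sh+tk)\,ds\,dt.
\end{equation}

\noindent{\bf Proof of Theorem \ref{t1}.} Small parallelograms will be excluded by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{l1}
Let $I$ be a compact interval, let $f,g\in C^2(I,\bR^2)$, and set $u=g-f$. Let $K_0,K_1\subset\bR^2\setminus\{0\}$ be open convex cones with $K_0\cap K_1=K_0\cap(-K_1)=\varnothing$. Assume that

$(i)$ $f''(x),g''(x)\in K_0$ for all $x\in I$;

$(ii)$ there are signs $s_0,s_1\in\{-1,1\}$ such that $s_0u(x)\in K_1$ and $s_1u'(x)\in K_1$ for all $x\in I$, except possibly at an endpoint where $u$ vanishes.

\noindent Then no parallelogram has all its vertices in the union of the graphs of $f$ and $g$.
\end{lemma}

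The hypotheses may be checked after applying any invertible linear map $L$ of $\bR^2$ to the values of $f$ and $g$.

For later use, we prove a slightly more general form of the theorem. Let
\[\phi(x,y)=5xy-3x^3+R(x,y),\]
where $R$ is $C^2$ near $\Omega=\{0\leqslant x\leqslant1,\ 0\leqslant y\leqslant2x^2\}$ and
\begin{equation}\label{R}
|\partial_x^i\partial_y^jR|\leqslant r\,x^{4-i-2j}\quad\text{on $\Omega$ for } i+j\leqslant2.
\end{equation}
For $0\leqslant x\leqslant1$, put
\[w(x)=x^2(1-x),\quad f=\big(x^2,\,\phi(x,x^2)\big),\quad g=\big(x^2+\eps w,\,\phi(x,x^2+\eps w)\big).\]
The graphs of $f$ and $g$ meet only at $x=0$ and $x=1$, so their union $\Gamma$ is a Jordan curve. For $R=0$ it is $\Gamma_\eps$. We claim that
\begin{equation}\label{gen}
\rho(\Gamma)\leqslant C\eps\quad\text{if $r$ and $\eps$ are less than a small absolute constant.}
\end{equation}

Along both arcs we have $y'=O(x)$ and $y''=O(1)$. Hence \eqref{R} shows that $f''$ and $g''$ are both of the form
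\[\big(2+O(\eps),\;12x+O((r+\eps)x)\big).\]
Also, $u=g-f=\eps w\cdot(1,q)$, where
\[q(x)=\int_0^1\phi_y(x,x^2+t\eps w)\,dt=5x+O(rx^2),\qquad q'(x)=5+O(rx).\]
Fix $m\in(0,1]$ and set
\[I_m=[0.99m,1.01m]\cap[0,1],\qquad L(\xi,\eta)=(\xi,\,6\xi-\eta/m),\]
\[K_0=\{(\xi,\eta):|\eta|<\xi/2\},\qquad K_1=\{(\xi,\eta):\eta>|\xi|/2\}.\]
On $I_m$ we have $|12-12x/m|\leqslant0.12$. So $Lf'',Lg''\in K_0$ if $r$ and $\eps$ are small, uniformly in $m$. In the same way, the function $p=6-q/m$ takes values in $[0.9,1.1]$ on $I_m$, and $xq'/m\geqslant4$ there. We have
\[Lu=\eps w\cdot(1,p),\qquad Lu'=\eps\,\big(w',\;pw'-q'w/m\big).\]
Thus $Lu\in K_1$ for $x<1$.

Next we check that $-Lu'\in K_1$. If $w'>0$, then $xw'\leqslant2w$ gives $q'w/m\geqslant2w'$, and so $pw'-q'w/m\leqslant-0.9w'$. If $w'\leqslant0$, then
\[pw'-q'w/m\leqslant-0.9|w'|-q'w/m<-|w'|/2,\]
because $w$ and $w'$ have no common zero in $(0,1]$. By Lemma \ref{l1}, no parallelogram on $\Gamma$ has all its abscissas in $I_m$.

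Now take any parallelogram $abcd$ on $\Gamma$, and let $m$ be the abscissa of its centre. Then $m>0$, and the abscissas of the vertices lie in $[0,2m]$. Interchanging $b$ and $d$ if necessary, assume that $|h|\geqslant|k|$. All four abscissas are within $|h|$ of $m$, and they do not all lie in $I_m$. Therefore
\begin{equation}\label{long}
|a-b|\geqslant|h|>m/100.
\end{equation}
The second coordinate of a vertex with abscissa $x$ differs from $x^2$ by at most $\eps x^2$. Since $a-b+c-d=0$ and $D(x^2)=2hk$, we get $2|hk|\leqslant4\eps(2m)^2$. With \eqref{long}, this gives $|k|\leqslant800\eps m$. Finally, $|f'|\leqslant C$ and $|u(x)|\leqslant C\eps x$, so
\begin{equation}\label{short}
|b-c|\leqslant C|k|+C\eps m.
\end{equation}
By \eqref{long} and \eqref{short}, the ratio of $abcd$ is at most $C\eps$. This proves \eqref{gen} and the theorem. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} Identify $\bR^2$ with $\bC$. For small $\omega>0$, put
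\[\lambda=1+i\omega,\qquad\alpha=\arg\lambda\in[\omega/2,\omega],\qquad\eps=\omega^3.\]
Define
\[f(x)=x^\lambda,\qquad u(x)=\eps\, i\lambda e^{-i\alpha/2}x^\lambda(1-x),\qquad g=f+u\]
on $[0,1]$, with $0^\lambda=0$. Let $\Gamma$ be the union of the graphs of $f$ and $g$. It is a Jordan curve, analytic except at $x=0$ and $x=1$.

Both functions are $C$-Lipschitz, and $|u(x)|\geqslant\eps x(1-x)$. Consider two points on different graphs, with abscissas $s$ and $t$. Their distance is at least $|s-t|$ and at least $|u(s)|-C|s-t|$. Hence it is at least $C^{-1}\eps(|s-t|+\min\{s,1-s\})$. The points are joined by a subarc of length at most $C(|s-t|+\min\{s,1-s\})$. It follows that $\Gamma$ is chord-arc.

Fix $m\in(0,1]$ and let $L$ be multiplication by $(i\lambda m^{i\omega})^{-1}$. For $x\in I_m$, the number $\tau=(x/m)^{i\omega}$ satisfies $|\arg\tau|<\alpha/8$. Direct differentiation gives
\[Lf''=\frac{\omega\tau}{x},\qquad|Lu''|\leqslant\frac{C\eps}{x},\]
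\[Lu=\eps\tau e^{-i\alpha/2}x(1-x),\qquad Lu'=\eps\tau e^{-i\alpha/2}\big((1-x)\lambda-x\big).\]
The segment from $\lambda$ to $-1$ misses $0$, and its points have arguments in $[\alpha,\pi]$. Put
\[K_0=\{\zeta\neq0:|\arg\zeta|<\alpha/4\},\qquad K_1=\{\zeta\neq0:\alpha/4<\arg\zeta<\pi-\alpha/4\}.\]
For small $\omega$, we obtain $Lf'',Lg''\in K_0$ and $Lu'\in K_1$ on $I_m$, and $-Lu\in K_1$ for $x<1$. So Lemma \ref{l1} applies on each $I_m$. As in the previous proof, every parallelogram on $\Gamma$, labelled so that $|h|\geqslant|k|$, satisfies \eqref{long} and \eqref{short}.

It remains to bound $k$, and we may assume $k\neq0$. Let $X\leqslant2m$ be the largest abscissa of a vertex. From $a-b+c-d=0$ we get $|Df|\leqslant C\eps X$. By \eqref{D},
\[Df=\pm\, i\omega\lambda\int_0^XN(x)\,x^{-1+i\omega}\,dx,\]
where $N/|hk|$ is the trapezoidal density of $x_0+sh+tk$ when $(s,t)$ is uniform on $[0,1]^2$. In particular, $0\leqslant N(x)\leqslant x$ and $\int_0^XN\,dx=|hk|$. By continuity, the formula remains valid when one abscissa is $0$.

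Put $\beta=e^{-1/\omega}$. Then $\cos(\omega\ln(x/X))\geqslant1/2$ on $[\beta X,X]$, and hence
\begin{align*}
\frac{|Df|}{\omega}&\geqslant\int_0^X\frac{N(x)}{x}\cos\Big(\omega\ln\frac xX\Big)dx\\
&\geqslant\frac12\int_0^X\frac{N(x)}x\,dx-\frac32\int_0^{\beta X}\frac{N(x)}x\,dx\geqslant\frac{|hk|}{2X}-\frac{3\beta X}2.
\end{align*}
Thus $|hk|\leqslant C(\beta+\eps/\omega)m^2\leqslant C\omega^2m^2$. By \eqref{long} and \eqref{short}, $\rho(\Gamma)\leqslant C\omega^2$, which is less than $\kappa$ for small $\omega$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Let $\gamma:\bR/\mathbb Z\to\Gamma$ be a homeomorphism, and let $S^4$ be the unit sphere in $\bR^5$. For $\xi\in S^4$, put $t_0=0$ and $t_j=\xi_1^2+\dots+\xi_j^2$. Let $\sigma_\xi$ be the function on $\bR/\mathbb Z$ equal to $\sgn\xi_j$ on $(t_{j-1},t_j)$. The map $\xi\mapsto\sigma_\xi$ is continuous into $L_1$. The Stieltjes integral
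\[\Phi(\xi)=\int\sigma_\xi\,d\gamma=\sum_{j=1}^5\sgn\xi_j\,\big(\gamma(t_j)-\gamma(t_{j-1})\big)\]
defines a continuous odd map $S^4\to\bR^3$. Let $Z$ be its zero set.

The number of sign changes of $\sigma_\xi$ on the circle is even and at most five. Since $\gamma$ is closed, $\Phi(\xi)$ is twice the sum of the increments of $\gamma$ over the maximal arcs on which $\sigma_\xi=1$. Since $\gamma$ is injective, two sign changes are impossible for $\xi\in Z$. So either $\sigma_\xi$ is constant, or it has four sign changes. In the latter case they give points $a,b,c,d$ in cyclic order on $\Gamma$, with $\sigma_\xi=1$ on the arcs $ab$ and $cd$, and $(b-a)+(d-c)=0$. Thus $abcd$ is a parallelogram.

Suppose that none of these parallelograms is a rhombus. Define $\chi:Z\to\{-1,1\}$ as follows. If $\sigma_\xi$ is constant, then $\chi(\xi)$ is that constant. Otherwise,
\[\chi(\xi)=\sgn\big(|a-b|-|b-c|\big).\]
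The function $\chi$ is odd. We show that it is continuous. Let $\xi^n\to\xi$ in $Z$.

If $\sigma_\xi$ has four sign changes, then for large $n$ the function $\sigma_{\xi^n}$ changes sign near each of them, and so nowhere else. The parallelograms converge, and $\chi(\xi^n)=\chi(\xi)$ for large $n$.

Now let $\sigma_\xi$ be constant, say $\sigma_\xi=1$, and suppose that $\chi(\xi^n)=-1$ along a subsequence. For large $n$, the point $\xi^n$ then gives a parallelogram $a_nb_nc_nd_n$ with $|a_n-b_n|<|b_n-c_n|$. The parameter lengths of the arcs $b_nc_n$ and $d_na_n$ tend to zero, so all four sides tend to zero. After passing to a further subsequence, the vertices converge to a point $p\in\Gamma$. Since $\gamma^{-1}$ is continuous, three of the four arcs shrink to $p$. The remaining one carries the sign $+$, and we may assume that it is $c_nd_n$. Then $d_n,a_n,b_n,c_n$ lie in this order on an arc that shrinks to $p$, and $|d_n-a_n|>|a_n-b_n|$. These are hairpins, contrary to the hypothesis.

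Extend $\chi$ to a continuous function $\tilde\chi:S^4\to\bR$ by the Tietze theorem. The map
\[\xi\mapsto\big(\Phi(\xi),\,\tilde\chi(\xi)-\tilde\chi(-\xi)\big)\]
from $S^4$ to $\bR^4$ is continuous, odd and nowhere zero. This contradicts the Borsuk--Ulam theorem. $\square$

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.} By Theorem \ref{t3}, it suffices to exclude hairpins $abcd$ near $p$.

In case $(a)$, the linear function is strictly monotone along $J$. This is incompatible with $(b-a)+(d-c)=0$.

In case $(b)$, the subarc from $a$ to $d$ would have length at least $2|a-b|+|b-c|>3|a-d|$.

In case $(c)$, take $p$ as the origin and the common tangent ray as the positive $x$-axis. Near $p$, the two arcs are graphs of $C^2$ functions $f$ and $g$ with $f'(0)=g'(0)=0$ and with $f''(0)$, $g''(0)$ linearly independent. Use these two vectors as a basis of $\bR^2$ and put
\[K_0=\{|\xi-\eta|<2(\xi+\eta)\},\qquad K_1=\{\eta-\xi>2|\xi+\eta|\}.\]
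For $u=g-f$, both $2u(x)/x^2$ and $u'(x)/x$ tend to $(-1,1)\in K_1$ as $x\to0$. Hence Lemma \ref{l1} applies on some interval $[0,\delta]$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t4}.} Parallelograms are preserved by affine maps. So we may use affine coordinates in which $S$ is locally a graph $z=\phi(x,y)$, with $\phi$ and $\nabla\phi$ vanishing at the origin.

{\it $(a)$ implies $(b)$.} Let $S$ be negatively curved and not contained in a quadric. Then some asymptotic line of $S$ is not straight. Indeed, otherwise $S$ is locally ruled by two transverse families of segments. Three nearby segments of one family lie on a quadric. Each nearby segment of the other family meets this quadric in three points and hence lies on it. The quadric then contains an open subset of $S$, and by analyticity all of $S$.

Take the origin at a point where an asymptotic line has non-zero curvature, and take the $x$-axis tangent to this line. At the origin, $\phi_{xx}=0$ and $\phi_{xy}\neq0$. The projection $y=y(x)$ of the line satisfies
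\[\phi_{xx}+2\phi_{xy}y'+\phi_{yy}(y')^2=0,\qquad y'(0)=0,\qquad y''(0)\neq0.\]
Differentiation gives $\phi_{xxx}=-2\phi_{xy}y''\neq0$ at the origin. After rescaling $y$ and $z$, we have $\phi=5xy-3x^3+R$, where the power series of $R$ contains only monomials $x^iy^j$ with $i+2j\geqslant4$.

The linear map $(x,y,z)\mapsto(x/t,y/t^2,z/t^3)$ preserves this form and replaces $R$ by $t^{-3}R(tx,t^2y)$. For small $t>0$, the new function satisfies \eqref{R} with $r$ as small as we wish. Fix such a $t$. By \eqref{gen}, the transformed surface carries piecewise analytic Jordan curves with $\rho\leqslant C\eps$. Returning to the original coordinates multiplies ratios by at most a constant independent of $\eps$. For small $\eps$, we obtain a curve on $S$ that inscribes no rhombus.

{\it $(b)$ implies $(a)$.} Let $\Gamma\subset S$ be a piecewise analytic Jordan curve. At a point that is not a cusp, condition $(a)$ of Proposition \ref{p1} excludes hairpins. By Theorem \ref{t3}, it remains to exclude them near a cusp. Take the cusp as the origin and its direction as the positive $x$-axis. The two branches project to the graphs of distinct analytic functions $y=F(x)$ and $y=G(x)$, $0\leqslant x\leqslant\delta$, both of order $O(x^2)$. For small $\delta$, the difference $G-F$ has no zeros in $(0,\delta]$.

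Suppose first that $\phi_{xx}(0,0)\neq0$, say $\phi_{xx}(0,0)>0$. This covers all cusps when the curvature of $S$ is positive. Put $f=(F,\phi(x,F))$ and $g=(G,\phi(x,G))$. The second coordinates of $f''(0)$ and $g''(0)$ both equal $\phi_{xx}(0,0)$. So these vectors lie in $K_0=\{\eta>\theta|\xi|\}$ for some $\theta>0$.

We have $u=g-f=H\cdot(1,q)$, where $H=G-F$, the function $q$ is analytic, and $q(0)=0$. Since $H$ is analytic and $H(0)=0$, the derivative $H'$ has a constant sign for small $x>0$, and $H/H'\to0$. Moreover,
\[u'=H'\cdot\big(1,\;q+q'H/H'\big).\]
Hence, for small $\delta$, Lemma \ref{l1} applies on $[0,\delta]$ with $K_1=\{|\eta|<\theta\xi\}$.

Suppose now that $\phi_{xx}(0,0)=0$. By $(b)$, the surface lies on a negatively curved quadric, and the $x$-axis is one of its rulings. Take the other ruling through the origin as the $y$-axis. After a rescaling and after adding multiples of $z$ to $x$ and $y$, the equation of the quadric becomes
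\[xy=z+\mu z^2.\]
Decrease $\delta$ so that each of $F$ and $G$ either vanishes identically, or has first and second derivatives of one and the same strict sign on $(0,\delta]$.

Let $abcd$ be a hairpin on the union of the two branches. Reversing its order if necessary, we may assume that $a$ and $b$ lie on the same branch, say that of $F$. Put $e=b-a$ and $v=d-a$. The alternating sum of $xy-z-\mu z^2$ over the vertices is zero, which gives
\begin{equation}\label{orth}
e_1v_2+e_2v_1=2\mu e_3v_3.
\end{equation}
If $F\equiv0$, then $e_2=e_3=0$, and so $v_2=0$. All four vertices then lie on the branch of $F$. This is impossible for a hairpin, since $x$ is monotone along the branch.

So $F\not\equiv0$. Changing the signs of $y$ and $z$ if necessary, assume that $F'>0$ on $(0,\delta]$. Then $e_1e_2>0$ and, for small $\delta$, $|e_2|\leqslant|e_1|$. Along this branch, $dz/dx=O(F+xF')=O(xF')$. Therefore $e_3=o(|e_2|)$ as $\delta\to0$. Also, $v_3=o(|v_1|+|v_2|)$, because $\nabla\phi$ vanishes at the origin. If $v_1v_2>0$, the left side of \eqref{orth} has modulus at least $|e_2|(|v_1|+|v_2|)$, which is impossible for small $\delta$. Hence
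\begin{equation}\label{sign}
v_1v_2\leqslant0.
\end{equation}
Since $F$ is strictly increasing, \eqref{sign} shows that $c$ and $d$ are not on its branch. They lie on the branch of $G$, and $c-d=e$ shows that $G$ is strictly increasing too. Interchanging the branches replaces $v$ by $-v$ and preserves \eqref{sign}, so we may assume that $G>F$ on $(0,\delta]$.

The inverse functions $F^{-1}$ and $G^{-1}$ are given by convergent Puiseux series. The difference $F^{-1}-G^{-1}$ is positive and tends to zero at the origin, so its derivative is positive near the origin. Thus $G'(s)>F'(t)$ when $G(s)=F(t)$ is small and positive. Since $G$ is convex, for small $\delta$ we get
\begin{equation}\label{slope}
G'(s)>F'(t)\quad\text{whenever } s,t\in(0,\delta]\text{ and }G(s)\geqslant F(t).
\end{equation}

Let $x_1<x_2$ be the abscissas of the two vertices on the branch of $F$. The function
\[\psi(x)=G(x+v_1)-F(x)-v_2,\qquad x_1\leqslant x\leqslant x_2,\]
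vanishes at both ends. If $v_1\geqslant0\geqslant v_2$, then $\psi(x_2)\geqslant G(x_2)-F(x_2)>0$, a contradiction. By \eqref{sign}, we have $v_1\leqslant0\leqslant v_2$. Moreover, $x_1>0$, since otherwise $v_1=0$ and two vertices coincide. At any point where $\psi(x)\geqslant0$, we have $G(x+v_1)\geqslant F(x)>0$, and \eqref{slope} gives $\psi'(x)>0$. So $\psi$ is positive on $(x_1,x_2]$, contrary to $\psi(x_2)=0$. There are therefore no hairpins near the cusp. $\square$

\section*{Appendix A}

\noindent{\bf Proof of Lemma \ref{l1}.} Suppose that $abcd$ is a parallelogram on the union of the two graphs. The hypotheses are symmetric in $f$ and $g$, so we may assume that at most two vertices lie off the graph of $f$. Call these vertices exceptional. They lie on the graph of $g$, at points where $u\neq0$. The relation $a-b+c-d=0$ gives
\begin{equation}\label{key}
Df=-\sum\pm\,u(x_i).
\end{equation}
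Here the sum runs over the abscissas $x_i$ of the exceptional vertices, with the sign $+$ for $a,c$ and the sign $-$ for $b,d$.

By \eqref{D} and $(i)$, we have $Df=hk\,\zeta$ for some $\zeta\in K_0$. In particular,
\begin{equation}\label{notin}
Df\notin K_1\cup(-K_1).
\end{equation}

If no vertex is exceptional, then \eqref{key} gives $hk=0$. Two adjacent vertices then have the same abscissa and lie on the same graph, so they coincide. This is impossible.

If one vertex or two opposite vertices are exceptional, then all terms in \eqref{key} carry the same sign. By $(ii)$, the right side lies in $K_1\cup(-K_1)$, contrary to \eqref{notin}.

If two adjacent vertices are exceptional, their abscissas $x_1$ and $x_2$ are different, since both vertices lie on the graph of $g$. The right side of \eqref{key} equals $\pm\int_{x_1}^{x_2}u'(x)\,dx$. By $(ii)$, it lies in $K_1\cup(-K_1)$, again contrary to \eqref{notin}. $\square$

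\end{document}
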